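\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{{\cal A}}
\newcommand{\Pc}{{\cal P}}
\newcommand{\po}{{\hspace*{-1ex}}{\bf .  }}
\def\<{\langle}
\def\>{\rangle}
\def\va{\varphi}
\def\e{\varepsilon}
\def\d{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hspace{1ex}\rule{4pt}{7pt}\vspace{2ex}}
\begin{document}

\title{The metrics of submanifolds with flat normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Riemannian metrics that are locally induced on holonomic
submanifolds with flat normal bundle of Hilbert space. They are exactly
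the metrics of diagonal curvature. This proves Ferapontov's conjecture on
the quadratic expansion of their curvature in a strong form, with all
terms of positive sign. Using a Ribaucour transformation, we deduce that
every such metric is locally a smooth limit of metrics of submanifolds
with flat normal bundle of finite dimensional Euclidean spaces. We also
decide, without assuming holonomicity, when a metric can be locally
realized with flat normal bundle if its curvature is negative, or is
generic and the dimension is three or at least five. Examples show that
the realization is in general neither global nor of finite codimension.
\end{abstract}

Dajczer, Florit and Tojeiro \cite{dft}, extending work of Ferapontov
\cite{fe3}, obtained locally every Euclidean submanifold with flat normal
bundle from a flat domain by a vectorial Ribaucour transformation. Their
formula produces all these submanifolds, but it does not tell which
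Riemannian manifolds they are. That is the question we address here.

An isometric immersion is {\em holonomic\/} if it has {\em principal
coordinates\/} $u_1,\ldots,u_n$, in which both the metric and the second
fundamental form are diagonal. Its normal bundle is then flat. Conversely,
a submanifold with flat normal bundle is locally holonomic wherever its
$n$ principal normals are distinct and no three are collinear. By the
Gauss equation, the metric $g=\sum_iv_i^2du_i^2$ of a holonomic
submanifold has {\em diagonal curvature}, that is,
$$
R(\d_j,\d_k)\d_i=0\;\;\;\mbox{for all distinct}\;\; i,j,k.
$$
Our main result says that this is the only local restriction, provided
that the codimension may be infinite. We write $\ell^2$ for the real
separable Hilbert space, and smooth means $C^\infty$.

\begin{theorem}\po\label{main}
Let $g=\sum_iv_i^2du_i^2$ be a smooth Riemannian metric of diagonal
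curvature on an open subset $U\subset\R^n$, $n\geq2$. Then each $x\in U$
is the center of a cube $Q\subset U$ that admits a smooth isometric
immersion $f\colon\,(Q,g)\to\ell^2$ with flat normal bundle and principal
coordinates $u_1,\ldots,u_n$.

Moreover, given Codazzi tensors $\Phi_1,\ldots,\Phi_m$ on $U$ that are
diagonal in these coordinates, $f$ can be chosen so that they are its shape
operators with respect to orthonormal parallel normal vector fields. In
particular, $f(Q)$ can be taken in a sphere of any prescribed radius.
\end{theorem}

For instance, any orthogonal coordinate system of a space form is locally
the principal system of an isometric immersion. This is far from true in
finite codimension, where the immersions of hyperbolic space with flat
normal bundle depend only on functions of one variable \cite{am}.

The question answered by Theorem \ref{main} comes from the theory of
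systems of hydrodynamic type. Ferapontov \cite{fe1} showed that nonlocal
Hamiltonian operators of this type are governed by the Gauss and Codazzi
equations of submanifolds with flat normal bundle. He conjectured
\cite{fe2} that every semi-Hamiltonian system has such an operator, which
amounts to a possibly infinite expansion
$$
K_{ij}=\sum_\alpha\pm\,w^\alpha_iw^\alpha_j
$$
of the sectional curvatures of a metric of diagonal curvature in terms of
the eigenvalues of diagonal Codazzi tensors. Expansions are known for
special classes, such as the reductions of the Benney system \cite{glr},
and criteria for finite ones were given in \cite{br}. When both signs are
allowed, the ambient space is pseudo-Euclidean and the admissible
curvatures form a vector space. For a Euclidean ambient space they form
only a convex cone, and one might expect inequalities to appear. Theorem
\ref{main} shows that locally there are none (see Corollary \ref{hydro}).
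We know of no earlier proof of this, even for analytic metrics.

Zakharov \cite{za} asked whether metrics of diagonal curvature can be
approximated by those of submanifolds with flat normal bundle as the
codimension grows. We obtain the following answer.

\begin{theorem}\po\label{finite}
Let $g$, $x$ and $Q$ be as in Theorem \ref{main}.
\begin{itemize}
\item[$(i)$] For all large $m$ there are immersions
$f_m\colon\,Q\to\R^{n+m}$ with flat normal bundle and principal
coordinates $u_1,\ldots,u_n$ whose induced metrics converge to $g$ in
$C^\infty(Q)$.
\item[$(ii)$] For each $k\geq0$ there is an immersion of a neighborhood of
$x$ into $\R^{n+nk}$, with flat normal bundle and the same principal
coordinates, whose induced metric agrees with $g$ at $x$ up to order
$2k+1$.
\end{itemize}
\end{theorem}

Thus the holonomic metrics given by the explicit formula of \cite{dft} are
locally dense among all metrics of diagonal curvature. Their jets satisfy
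no further identity or inequality that holds in every codimension.

In many cases holonomicity follows from intrinsic assumptions, and then
Theorem \ref{main} gives a complete answer to our question. We say that the
curvature of $M^n$ is {\em generic\/} at $x$ if the Ricci tensor has simple
eigenvalues at $x$ and the sectional curvatures $K_{ij}$ of its eigenframe
have the following property: for all distinct $i,j,k$, the three points
$(K_{il})_l$, $(K_{jl})_l$, $(K_{kl})_l$ of $\R^{n-3}$, where
$l\neq i,j,k$, are not collinear. For $n\geq5$ this property holds for an
open dense set of values of the $K_{ij}$.

\begin{corollary}\po\label{intrinsic}
Assume that at $x\in M^n$ either the sectional curvature is negative, or
$n\geq5$ and the curvature is generic. Then some neighborhood of $x$ admits
an isometric immersion into $\ell^2$ with flat normal bundle if and only if
there are orthogonal coordinates around $x$ in which the curvature is
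diagonal.
\end{corollary}

Dimension three is treated in Corollary \ref{three}. We do not characterize
the metrics of non-holonomic submanifolds in the remaining cases. Our
results are also local, and they do not decide whether the whole hyperbolic
space admits an isometric immersion with flat normal bundle, a problem
stated in \cite{dov}. In Section $6$ we show that Theorem \ref{main} fails
globally and fails in finite codimension.

The proof of Theorem \ref{main} goes as follows. Solutions of the Codazzi
equation are determined by $n$ curves $A_i$ in $\ell^2$. Once the inner
products $\<A_i(t),A_i(t')\>$ are chosen, the Gauss equation determines the
mixed products $\<A_i(t),A_j(s)\>$, and the resulting Gram kernel has to be
positive semidefinite. Enlarging the former does not ensure this, because
the latter grow at the same rate. We choose the former with a spectrum
adapted to the decay of the Fourier coefficients of the metric, and show
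that on a small cube their effect on the mixed products is small.
\vspace{3ex}

\noindent{\bf\large \S 1 Preliminaries.}\vspace{3ex}

For $g=\sum_iv_i^2du_i^2$ with $v_i>0$, set $X_i=\d_i/v_i$ and let
$h_{ij}=\d_iv_j/v_i$, $i\neq j$, be the rotation coefficients. Then
$$
\nabla_{\d_j}X_i=h_{ij}X_j\;\;\;(i\neq j),\;\;\;\;\;\;
\nabla_{\d_j}X_j=-\sum_{k\neq j}h_{kj}X_k.
$$
It follows that the curvature is diagonal if and only if
\be\label{D}
\d_kh_{ij}=h_{ik}h_{kj}\;\;\;\mbox{for distinct}\;\;i,j,k.
\ee
In that case it is determined by the functions
$$
R_{ij}=v_iv_jK_{ij}=-\d_ih_{ij}-\d_jh_{ji}-\sum_{k\neq i,j}h_{ki}h_{kj},
\;\;\;i\neq j.
$$
Differentiating and using (\ref{D}) shows that $T_{ij}=R_{ij}$ satisfies
the second Bianchi identity
\be\label{B}
\d_kT_{ij}=h_{ki}T_{kj}+h_{kj}T_{ik}\;\;\;\mbox{for distinct}\;\;i,j,k.
\ee
Solutions of (\ref{B}) are always understood to be symmetric in $i,j$.

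The tensor given by $\Phi X_i=(V_i/v_i)X_i$ is a Codazzi tensor if and only
if
\be\label{C}
\d_jV_i=h_{ji}V_j,\;\;\;i\neq j.
\ee
We consider (\ref{C}) for maps $V_i$ with values in a Hilbert space $H$.
For any solution, the functions $\<V_i,V_j\>$ satisfy (\ref{B}). A holonomic
immersion with principal normals $\eta_i=\alpha(X_i,X_i)$ gives the
solution $V_i=v_i\eta_i$, read in a parallel trivialization of the normal
bundle, and its Gauss equation is
\be\label{G}
\<V_i,V_j\>=R_{ij},\;\;\;i\neq j.
\ee

In the rest of this section $Q=[-r,r]^n$, and the $h_{ij}$ are smooth on $Q$
and satisfy (\ref{D}). The first two lemmas go back to Darboux \cite{da}.
We include proofs because we need them for smooth maps into $H$.

\begin{lemma}\po\label{darboux}
Given smooth curves $A_1,\ldots,A_n\colon\,[-r,r]\to H$, there is a unique
smooth solution of (\ref{C}) on $Q$ such that $V_i=A_i(u_i)$ on the
$u_i$-axis for each $i$.
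\end{lemma}

\proof We use induction on $n$, the case $n=1$ being trivial. Write
$u=(u',u_n)$. The maps $V_j$, $j<n$, are known on $u_n=0$. On each slice
$u_n=$ constant consider the one-form $\sigma=\sum_{j<n}h_{jn}V_jdu_j$, and
let $\kappa$ be the radial homotopy operator of the Poincar\'e lemma. A
solution must satisfy
$$
V_n=A_n(u_n)+\kappa\sigma,\;\;\;\;\;\d_nV_j=h_{nj}V_n\;\;\;(j<n).
$$
For each $m$, this is a linear ordinary differential equation in $u_n$ for
$(V_j)_{j<n}$ in the Banach space of $C^m$ maps of $u'$. Hence it has a
unique solution, which is smooth.

Set $D_{jk}=\d_jV_k-h_{jk}V_j$ and $F_j=\d_jV_n-h_{jn}V_j$ for distinct
$j,k<n$. From (\ref{D}) and $\sigma=d\kappa\sigma+\kappa\,d\sigma$ on the
slices we obtain
$$
\d_nD_{jk}=h_{nk}F_j,\;\;\;\;\;
\sum_jF_jdu_j=-\kappa\sum_{j<k}(h_{kn}D_{jk}-h_{jn}D_{kj})\,du_j\wedge du_k.
$$
Thus $(D_{jk})$ solves a homogeneous linear equation in $u_n$ and vanishes
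for $u_n=0$. Therefore all $D_{jk}$ and $F_j$ vanish.\qed

\begin{lemma}\po\label{unique}
A smooth solution of (\ref{B}) on $Q$ is zero if each $T_{ij}$ vanishes on
the coordinate square of the $(u_i,u_j)$-plane.
\end{lemma}

\proof Let $m(\rho)$ be the maximum of all $|T_{ij}|$ over the points of $Q$
with $\sum_k|u_k|\leq\rho$. Integrating (\ref{B}) along the segment that
joins a point to its projection on the $(u_i,u_j)$-plane gives
$m(\rho)\leq C\int_0^\rho m$. Gronwall's inequality yields $m=0$.\qed

The next lemma is the fundamental theorem of submanifolds in our setting.
We denote by $b_1,\ldots,b_n$ the canonical basis of $\R^n$.

\begin{lemma}\po\label{bonnet}
Let $g$ have diagonal curvature on $Q$, and let $V_i\colon\,Q\to H$ be a
smooth solution of (\ref{C}) and (\ref{G}). Then there are smooth maps
$f\colon\,Q\to\R^n\oplus H$ and $\Psi\colon\,Q\to O(\R^n\oplus H)$, with
$f(0)=0$ and $\Psi(0)=I$, such that $E_i=\Psi b_i$ satisfy
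\be\label{frame}
\d_if=v_iE_i,\;\;\;\;\d_jE_i=h_{ij}E_j\;\;(i\neq j),\;\;\;\;
\d_i(\Psi\xi)=-\<V_i,\xi\>E_i\;\;(\xi\in H).
\ee
Thus $f$ is a holonomic isometric immersion. Each $\Psi\xi$ is a parallel
normal vector field, whose shape operator has eigenvalues $\<V_i,\xi\>/v_i$.
\end{lemma}

\proof Define bounded skew-symmetric operators $\theta_j$ by
$$
\theta_jb_i=h_{ij}b_j\;\;(i\neq j),\;\;\;\;
\theta_jb_j=V_j-\sum_{k\neq j}h_{kj}b_k,\;\;\;\;
\theta_j\xi=-\<V_j,\xi\>b_j.
$$
The operator $\d_i\theta_j-\d_j\theta_i+[\theta_i,\theta_j]$ vanishes on $H$
by (\ref{C}), and its $\R^n$-block vanishes by (\ref{D}) and (\ref{G}).
Being skew-symmetric, it is zero. So the system $\d_j\Psi=\Psi\theta_j$,
$\Psi(0)=I$, has an orthogonal solution that is smooth in the operator
norm. The form $\sum_iv_iE_idu_i$ is closed, and we let $f$ be its
primitive.\qed\vspace{1ex}

\noindent{\bf\large \S 2 Weighted algebras.}\vspace{3ex}

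Set $w_0(\mu)=(1+|\mu|)^2$. By a {\em weight\/} we mean an even function
$w\geq w_0$ on $\Z$ such that $w(0)=1$ and $w(\mu+\nu)\leq w(\mu)w(\nu)$.
Write $e_\mu(t)=\exp(\sqrt{-1}\,\mu t)$. For a complex function
$F=\sum F_{\mu\nu}e_\mu(t)e_\nu(s)$ on $\T^2=(\R/2\pi\Z)^2$ put
$$
\|F\|_w=\sum_{\mu,\nu}|F_{\mu\nu}|\,w(\mu)w(\nu).
$$
The functions of finite norm form a Banach algebra $\A$, a Beurling
algebra, on which conjugation is an isometry.

\begin{lemma}\po\label{weight}
Given finitely many smooth functions on $\T^2$, there is a weight $w$ that
grows faster than every power of $|\mu|$ and satisfies
$\|F\|_w\leq2\|F\|_{w_0}$ for each of the given functions.
\end{lemma}

\proof Define weights $w_m(\mu)=w_{m-1}(\mu)(1+|\mu|/N_m)$ inductively.
Since $F$ is smooth and $w_{m-1}$ has polynomial growth, $\|F\|_{w_m}$
tends to $\|F\|_{w_{m-1}}$ as $N_m\to\infty$. Choose $N_m\geq2^m$ so that
$\|F\|_{w_m}\leq2^{2^{-m}}\|F\|_{w_{m-1}}$ for all the given functions.
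Then $w=\lim w_m$ has the required properties.\qed

Let $I=[-1,1]$. Fix a smooth $2\pi$-periodic function $\tau$ with
$\tau(t)=t$ on $I$, and set $C_0=2\max\{1,\|\tau\|_{w_0}\}$. In the rest of
this section $w$ is any weight with $\|\tau\|_w\leq C_0$, and we write
$\|\cdot\|$ for $\|\cdot\|_w$. Define
$$
Je_0=\tau,\;\;\;\;\;Je_\mu=\frac{e_\mu-1}{\sqrt{-1}\,\mu}\;\;\;(\mu\neq0).
$$
Let $J_1$ and $J_2$ denote $J$ acting on $\A$ in the variables $t$ and $s$,
respectively. On $I^2$ they are the operators of integration from $0$.

We need estimates that do not deteriorate for functions oscillating with a
large frequency $\mu$ in $t$. For this we use the equivalent norms
$$
\|F\|_\mu=\sum_{\lambda,\nu}|F_{\lambda\nu}|\,\omega_\mu(\lambda)w(\nu),
\;\;\;\mbox{where}\;\;\;
\omega_\mu(\lambda)=\min\{w(\lambda),w(\lambda-\mu)\}.
$$

\begin{lemma}\po\label{norms}
For all $\mu\in\Z$ and $a,F,G\in\A$ we have:
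\begin{itemize}
\item[$(i)$] $\|e_\mu(t)\|_\mu=1$ and\,
$\sup|F|\leq\|F\|_\mu\leq\|F\|\leq w(\mu)\|F\|_\mu$.
\item[$(ii)$] $\|aF\|_\mu\leq\|a\|\,\|F\|_\mu$ and
$\|J_rF\|_\mu\leq C_0\|F\|_\mu$ for $r=1,2$.
\item[$(iii)$] $\|F\overline{G}\|\leq w(\mu)\|F\|_\mu\|G\|_\mu$.
\end{itemize}
\end{lemma}

\proof It suffices to consider monomials. Part $(i)$ follows from
$1\leq\omega_\mu\leq w\leq w(\mu)\omega_\mu$. Part $(ii)$ follows from
$\omega_\mu(\lambda+\lambda')\leq\omega_\mu(\lambda)w(\lambda')$, from
$\omega_\mu(0)=w(0)=1$ and from $\|\tau\|\leq C_0$. For $(iii)$, write
$\lambda=\sigma\mu+\lambda_0$ and $\lambda'=\sigma'\mu+\lambda_0'$ with
$\sigma,\sigma'\in\{0,1\}$ chosen so that
$\omega_\mu(\lambda)=w(\lambda_0)$ and
$\omega_\mu(\lambda')=w(\lambda_0')$. Since $|\sigma-\sigma'|\leq1$, we get
$w(\lambda-\lambda')\leq w(\mu)\omega_\mu(\lambda)\omega_\mu(\lambda')$.\qed

The point of $(iii)$ is that $w(\mu)$ appears only once. The algebra
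inequality would give $w(\mu)^2$, which is not enough below.
\vspace{3ex}

\noindent{\bf\large \S 3 The Gauss equation.}\vspace{3ex}

We first study the equation on one coordinate plane. Let $a,b\in\A$ satisfy
\be\label{small}
C_0\|a\|\leq\e,\;\;\;\;C_0\|b\|\leq\e,\;\;\;\;\mbox{where}\;\;\e\leq1/10.
\ee
For functions $A(t),B(s)$ in $\A$, the system
\be\label{goursat}
Y=A+J_2(bZ),\;\;\;\;\;Z=B+J_1(aY)
\ee
has a unique solution in $\A\times\A$ by the contraction principle. Denote
it by $(Y_\mu,Z_\mu)$ when $(A,B)=(e_\mu(t),0)$, and by $(Y'_\nu,Z'_\nu)$
when $(A,B)=(0,e_\nu(s))$.

\begin{lemma}\po\label{plane}
The functions $Y_\mu,Z_\mu,Y'_\nu,Z'_\nu$ are bounded by $2$. For each
$T\in\A$ and $M>0$ there are complex numbers $c_{\mu\nu}$ with
\be\label{cbound}
\sum_{\mu,\nu}|c_{\mu\nu}|\,w(\mu)w(\nu)\leq2\|T\|+40\,\e M
\ee
such that
\be\label{ceq}
T=M\sum_\mu\frac{Y_\mu\overline{Z_\mu}+Y'_\mu\overline{Z'_\mu}}{w(\mu)^2}
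+\sum_{\mu,\nu}\left(c_{\mu\nu}Y_\mu\overline{Z'_\nu}
+\overline{c_{\mu\nu}}\,Y'_\nu\overline{Z_\mu}\right).
\ee
\end{lemma}

\proof By Lemma \ref{norms}, we have
$\|Z_\mu\|_\mu\leq\e\|Y_\mu\|_\mu$ and
$\|Y_\mu-e_\mu\|_\mu\leq\e\|Z_\mu\|_\mu$. Hence
$$
\|Y_\mu\|_\mu\leq2,\;\;\;\;\|Z_\mu\|_\mu\leq2\e,\;\;\;\;
\|Y_\mu-e_\mu\|_\mu\leq\e.
$$
The same holds for $Z'_\nu$, $Y'_\nu$ and $Z'_\nu-e_\nu$, with the roles of
$t$ and $s$ exchanged. This gives the first assertion. By Lemma
\ref{norms}$(iii)$, both $Y_\mu\overline{Z_\mu}$ and
$Y'_\mu\overline{Z'_\mu}$ have norm at most $4\e w(\mu)$. Therefore the
first sum $S$ in (\ref{ceq}) converges in $\A$, and
$$
\|S\|\leq8\e\sum_\mu\frac{1}{w(\mu)}
\leq8\e\sum_\mu\frac{1}{(1+|\mu|)^2}\leq20\,\e.
$$
By Lemma \ref{norms}$(i)$ we also have
$$
\|Y_\mu\overline{Z'_\nu}-e_\mu(t)e_{-\nu}(s)\|\leq3\e\,w(\mu)w(\nu),\;\;\;\;
\|Y'_\nu\overline{Z_\mu}\|\leq2\e\,w(\mu)w(\nu).
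$$
Identify $(c_{\mu\nu})$ with $c=\sum c_{\mu\nu}e_\mu(t)e_{-\nu}(s)\in\A$.
The second sum in (\ref{ceq}) is then $\Lambda c$, where $\Lambda$ is a real
linear operator on $\A$ that differs from the identity by at most
$5\e\leq1/2$ in norm. Take $c=\Lambda^{-1}(T-MS)$.\qed

The following is our main technical result. It shows that any solution of
the Bianchi identity, and not only the curvature, can be prescribed.

\begin{proposition}\po\label{gram}
Let $h_{ij}$ be smooth functions satisfying (\ref{D}) on an open
neighborhood $U$ of $0\in\R^n$. There is a closed cube $Q\subset U$ centered
at $0$ with the following property. For every smooth real solution
$T_{ij}$ of (\ref{B}) on $U$ there is a smooth solution
$V_i\colon\,Q\to\ell^2$ of (\ref{C}) such that
$$
\<V_i,V_j\>=T_{ij}\;\;\;\mbox{for all}\;\;i\neq j.
$$
\end{proposition}

\proof Replacing $h_{ij}(u)$, $T_{ij}(u)$ and $V_i(u)$ by
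$\delta h_{ij}(\delta u)$, $T_{ij}(\delta u)$ and $V_i(\delta u)$ preserves
all the equations. For small $\delta>0$ the new functions are defined on
$[-\pi,\pi]^n$, and the new $h_{ij}$ tend to zero in $C^\infty$ as
$\delta\to0$. We shall solve the rescaled problem on $I^n$.

Fix a smooth function $\chi$ with compact support in $(-\pi,\pi)$ and
$\chi=1$ on $I$. For $i<j$ use $(t,s)=(u_i,u_j)$ as coordinates on the
$(u_i,u_j)$-plane. Let $a^{ij}$, $b^{ij}$ and $T^{ij}$ be the restrictions
of $h_{ij}$, $h_{ji}$ and $T_{ij}$ to this plane, multiplied by
$\chi(t)\chi(s)$ and regarded as smooth functions on $\T^2$. Put
$\e=1/(80n^2)$ and fix $\delta$ so that
$$
2C_0\|a^{ij}\|_{w_0}\leq\e,\;\;\;\;2C_0\|b^{ij}\|_{w_0}\leq\e
\;\;\;\;\mbox{for all}\;\;i<j.
$$
This choice does not involve the $T_{ij}$.

Let $w$ be given by Lemma \ref{weight} for $\tau$ and all the functions
$a^{ij},b^{ij},T^{ij}$. Then $\|\tau\|\leq C_0$, and (\ref{small}) holds for
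each pair $i<j$. Choose $M>4n^2\max\|T^{ij}\|$, and let $c^{ij}_{\mu\nu}$ be
given by Lemma \ref{plane} for $a^{ij},b^{ij},T^{ij}$ and $M$.

Consider the Hermitian matrix $N$, indexed by $\{1,\ldots,n\}\times\Z$,
whose entries are
$$
N_{(i,\mu),(j,\nu)}=w(\mu)w(\nu)\,c^{ij}_{\mu\nu}/M\;\;\;\mbox{for}\;\;i<j,
$$
and zero for $i=j$. By (\ref{cbound}), the sum of the absolute values of
all its entries is at most
$$
n(n-1)\left(2\max\|T^{ij}\|/M+40\,\e\right)<1.
$$
Hence the identity plus $N$ is a positive operator on the complex Hilbert
space $H$ of square summable functions on $\{1,\ldots,n\}\times\Z$. Let
$x_{i\mu}\in H$ be the $(i,\mu)$-th row of its square root multiplied by
$\sqrt{M}/w(\mu)$. For the Hermitian product $(\,\cdot\,|\,\cdot\,)$, linear
in the first variable, we obtain
\be\label{products}
(x_{i\mu}|x_{i\nu})=\frac{M\delta_{\mu\nu}}{w(\mu)^2},\;\;\;\;\;
(x_{i\mu}|x_{j\nu})=c^{ij}_{\mu\nu}\;\;\;(i<j).
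\ee
Since $w$ grows faster than every power, the curves
$$
A_i(t)=\sum_\mu e_\mu(t)\,x_{i\mu}
$$
are smooth. Let $V_i\colon\,I^n\to H$ be the solution of (\ref{C}) that they
determine by Lemma \ref{darboux}.

Fix $i<j$. On the square $I^2$ of the $(u_i,u_j)$-plane, the pair
$(V_i,V_j)$ satisfies
$$
V_i=A_i(t)+\int_0^sh_{ji}V_j\,ds,\;\;\;\;\;
V_j=A_j(s)+\int_0^th_{ij}V_i\,dt.
$$
By Gronwall's inequality, this system has only one continuous solution. On
$I^2$ it has the form (\ref{goursat}) with $a=a^{ij}$ and $b=b^{ij}$. Using
the functions of Lemma \ref{plane} for this pair, we conclude that
$$
V_i=\sum_\mu\left(Y_\mu x_{i\mu}+Y'_\mu x_{j\mu}\right),\;\;\;\;\;
V_j=\sum_\mu\left(Z_\mu x_{i\mu}+Z'_\mu x_{j\mu}\right)
$$
on the square, where both series converge absolutely and uniformly. By
(\ref{products}), the product $(V_i|V_j)$ is the right hand side of
(\ref{ceq}). Thus $(V_i|V_j)=T_{ij}$ on the square.

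Finally, regard $H$ as a real Hilbert space with
$\<\,\cdot\,,\cdot\,\>=\mbox{Re}\,(\,\cdot\,|\,\cdot\,)$. The functions
$\<V_i,V_j\>-T_{ij}$ satisfy (\ref{B}) and vanish on their coordinate
squares. By Lemma \ref{unique} they vanish on $I^n$.\qed

\noindent{\em Proof of Theorem \ref{main}:} We may assume that $x=0$. Write
$\Phi_rX_i=(W^r_i/v_i)X_i$, so that each $W^r$ solves (\ref{C}). Then
$$
T_{ij}=R_{ij}-\sum_{r=1}^mW^r_iW^r_j
$$
solves (\ref{B}). If $V'$ is given by Proposition \ref{gram}, then
$V_i=(W^1_i,\ldots,W^m_i,V'_i)$ is a solution of (\ref{C}) and (\ref{G})
with values in $\R^m\oplus\ell^2$. Lemma \ref{bonnet} gives the immersion.
If one of the $\Phi_r$ is $1/\rho$ times the identity and $\zeta$ is the
corresponding unit normal vector field, then $f+\rho\zeta$ is constant.
Hence $f(Q)$ lies in a sphere of radius $\rho$.\qed\vspace{1ex}

\noindent{\bf\large \S 4 Reduction to finite codimension.}\vspace{3ex}

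Projecting $f$ onto a finite dimensional subspace would destroy the
flatness of the normal bundle. We use instead the vectorial Ribaucour
transformation by which a parallel flat normal subbundle is removed in
\cite{dft}. Since our subbundle has infinite rank, we verify its properties
directly.

Let $f$, $\Psi$ and $V_i$ be as in Lemma \ref{bonnet}, and let
$\Pi\subset H$ be a closed subspace. Denote by $\iota$ its inclusion into
$\R^n\oplus H$ and by $\pi$ the orthogonal projection onto it. Set
$$
L=\Psi\iota,\;\;\;\;\;\Omega=\pi(L+\iota)\colon\,\Pi\to\Pi.
$$
By (\ref{frame}),
\be\label{dL}
(\d_iL)\xi=-\<\pi V_i,\xi\>E_i,\;\;\;\;\;L(0)=\iota.
\ee

\begin{proposition}\po\label{ribaucour}
Assume that $\Omega$ is invertible, and put
$$
y=\Omega^{-1}\pi f,\;\;\;\;\;\tilde v_i=v_i+\<\pi V_i,y\>,\;\;\;\;\;
\tilde f=f-(L+\iota)y.
$$
Then $\tilde f$ takes values in $\Pi^\perp$. Where all $\tilde v_i$ are
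nonzero, it is an immersion with principal coordinates $u_1,\ldots,u_n$ and
induced metric $\sum_i\tilde v_i^2du_i^2$.
\end{proposition}

\proof For each vector $z$, there is a unique $\zeta\in\Pi$ such that
$z-(L+\iota)\zeta$ lies in $\Pi^\perp$, namely $\zeta=\Omega^{-1}\pi z$.
Denote this vector of $\Pi^\perp$ by $\Pc z$. In particular,
$\tilde f=\Pc f$ takes values in $\Pi^\perp$.

If $z$ is orthogonal to $L(\Pi)$, then
$$
2\<z,(L+\iota)\zeta\>=2\<\Omega\zeta,\zeta\>
=2|\zeta|^2+2\<L\zeta,\zeta\>=|(L+\iota)\zeta|^2,
$$
and hence $|\Pc z|=|z|$. It follows that the vectors
$\tilde E_i=\Pc E_i=E_i-(L+\iota)\zeta_i$ are orthonormal.

By (\ref{frame}) and (\ref{dL}), for $j\neq i$ we have
$$
\d_i\tilde f=\tilde v_iE_i-(L+\iota)\d_iy,\;\;\;\;\;
\d_j\tilde E_i=(h_{ij}+\<\pi V_j,\zeta_i\>)E_j-(L+\iota)\d_j\zeta_i.
$$
Both vectors lie in $\Pi^\perp$. By the uniqueness in the definition of
$\Pc$, the first equals $\tilde v_i\tilde E_i$ and the second is a multiple
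of $\tilde E_j$. Thus the metric is as stated, and $\d_j\d_i\tilde f$ is
tangent.\qed

\noindent{\em Proof of Theorem \ref{finite}:} Assume that $x=0$, and let $f$
be the immersion constructed in the proof of Theorem \ref{main}.

For $(i)$, let $\Pi_m$ be the orthogonal complement in $H$ of the first $m$
vectors of an orthonormal basis. The projections $\pi_m$ tend to zero
uniformly on compact sets, so $\pi_mV_i$ and $\pi_mf$ tend to zero in
$C^\infty(Q)$. By (\ref{dL}), the operators $L-\iota$ tend to zero in norm
together with all their derivatives. Hence, for large $m$, the operator
$\Omega$ is close to twice the identity, and $y\to0$ in $C^\infty(Q)$. Then
$\tilde v_i\to v_i$ in $C^\infty(Q)$, and Proposition \ref{ribaucour} gives
the immersions into $\Pi_m^\perp=\R^{n+m}$.

For $(ii)$, let $\Pi$ be the orthogonal complement in $H$ of the vectors
$\d_i^rV_i(0)$, where $1\leq i\leq n$ and $0\leq r<k$. Then
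$\dim\Pi^\perp\leq n+nk$. By (\ref{C}), any partial derivative of $V_i$
other than a pure derivative in $u_i$ is a combination of derivatives of
lower order. By induction on the order, $\pi V_i=O(|u|^k)$. Now (\ref{dL})
gives $\|L-\iota\|=O(|u|^{k+1})$, and $\Omega$ is invertible near $0$. For
$\xi\in\Pi$ we have $\<E_i,\xi\>=\<E_i,(\iota-L)\xi\>$, whence
$\pi E_i=O(|u|^{k+1})$. Therefore $\pi f$ and $y$ are $O(|u|^{k+2})$, and
$\tilde v_i-v_i=O(|u|^{2k+2})$.\qed\vspace{1ex}

\noindent{\bf\large \S 5 Applications.}\vspace{3ex}

Let $f\colon\,M^n\to\ell^2$ be an isometric immersion with flat normal
bundle. Its shape operators commute, so at each point there is an
orthonormal basis with $\alpha(X_i,X_j)=\delta_{ij}\eta_i$. This basis
diagonalizes the Ricci tensor, and $K_{ij}=\<\eta_i,\eta_j\>$.

Suppose that the $\eta_i$ are distinct at $x$. Then some shape operator has
simple eigenvalues, and the $X_i$ and $\eta_i$ can be chosen smooth near
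$x$. For distinct indices the Codazzi equation reads
\be\label{cod1}
\nabla^\perp_{X_j}\eta_i=\<\nabla_{X_i}X_i,X_j\>(\eta_i-\eta_j),
\ee
\be\label{cod2}
\<\nabla_{X_k}X_j,X_i\>(\eta_j-\eta_i)
=\<\nabla_{X_j}X_k,X_i\>(\eta_k-\eta_i).
\ee
If $\eta_i,\eta_j,\eta_k$ are not collinear, then (\ref{cod2}) gives
$\<[X_j,X_k],X_i\>=0$. When this holds for all triples, each distribution
$X_i^\perp$ is integrable, and first integrals of these distributions are
principal coordinates. This argument is classical (cf.\ \cite{mo}).
\vspace{2ex}

\noindent{\em Proof of Corollary \ref{intrinsic}:} Sufficiency is Theorem
\ref{main}. For necessity, it is enough to show that at $x$ the principal
normals are distinct and no three are collinear.

Assume that the curvature is negative. If $\eta_k$ were a convex
combination of other principal normals, then taking the inner product with
$\eta_k$ would give $|\eta_k|^2<0$. This excludes both coincidences and
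collinear triples.

Assume that the curvature is generic. Then $X_1,\ldots,X_n$ is the
eigenframe of the Ricci tensor. The linear map
$\eta\mapsto(\<\eta,\eta_l\>)_{l\neq i,j,k}$ takes $\eta_i,\eta_j,\eta_k$ to
three points that are not collinear. Hence these principal normals are
distinct and not collinear.\qed

\begin{corollary}\po\label{three}
Assume that the Ricci tensor of $M^3$ has simple eigenvalues at $x$, and let
$X_1,X_2,X_3$ be its orthonormal eigenframe near $x$.
\begin{itemize}
\item[$(i)$] If the three distributions $X_i^\perp$ are integrable, then a
neighborhood of $x$ admits an isometric immersion into $\ell^2$ with flat
normal bundle.
\item[$(ii)$] If $\<[X_j,X_k],X_i\>\neq0$ at $x$ for some distinct $i,j,k$,
then a neighborhood of $x$ admits such an immersion if and only if a
neighborhood of $x$ is isometric to a hypersurface of $\R^4$ or of a round
$4$-sphere.
\end{itemize}
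\end{corollary}

\proof In case $(i)$ there are orthogonal coordinates in which the Ricci
tensor is diagonal. In dimension three this means diagonal curvature, so
Theorem \ref{main} applies.

In case $(ii)$, the hypersurfaces in the statement have flat normal bundle
in Euclidean space. Conversely, let $f$ be given. Its principal normals are
distinct because the Ricci eigenvalues are, and they are collinear near $x$
by (\ref{cod2}). Write $\eta_i=\eta+\lambda_i\xi$, where $|\xi|=1$ and
$\<\eta,\xi\>=0$. By (\ref{cod1}), the derivative
$\nabla^\perp_{X_j}\eta_i$ is a multiple of $\xi$ for both indices
$i\neq j$. Subtracting shows that $\xi$ is parallel, and then so is $\eta$.
Hence the span of $\xi$, $\eta$ and the tangent space is constant. If
$\eta=0$, the image of $f$ lies in a four-dimensional affine subspace.
Otherwise it lies in a five-dimensional one, and $f+\eta/|\eta|^2$ is
constant.\qed

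Consider now a system $\d u_i/\d t=\lambda_i(u)\,\d u_i/\d x$ whose speeds
$\lambda_i$ are smooth, real and distinct. It is {\em semi-Hamiltonian\/}
in the sense of Tsarev \cite{ts} if locally there are positive functions
$v_i$ such that $w_i=\lambda_i$ solves
\be\label{flows}
\d_jw_i=(w_j-w_i)\,\d_j\log v_i,\;\;\;i\neq j.
\ee
The solutions of (\ref{flows}) are the speeds of its commuting flows.

\begin{corollary}\po\label{hydro}
For every semi-Hamiltonian system and every such choice of the $v_i$, near
each point there are smooth solutions $w^1,w^2,\ldots$ of (\ref{flows}) such
that the sectional curvatures of $g=\sum_iv_i^2du_i^2$ satisfy
$$
K_{ij}=\sum_{\alpha=1}^\infty w^\alpha_iw^\alpha_j,\;\;\;i\neq j,
$$
with convergence in $C^\infty$.
\end{corollary}

\proof Equation (\ref{flows}) is (\ref{C}) for $V_i=v_iw_i$. For distinct
$i,j,k$, any solution of (\ref{C}) satisfies
$$
0=\d_k\d_jV_i-\d_j\d_kV_i
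=(\d_kh_{ji}-h_{jk}h_{ki})V_j-(\d_jh_{ki}-h_{kj}h_{ji})V_k.
$$
Applying this to $V_i=v_i$ and to $V_i=\lambda_iv_i$ gives (\ref{D}), since
$\lambda_j\neq\lambda_k$. Now use Proposition \ref{gram} with
$T_{ij}=R_{ij}$, and let $w^\alpha_i$ be the components of $V_i/v_i$ in an
orthonormal basis. The series converges in $C^\infty$ as in the proof of
Theorem \ref{finite}$(i)$.\qed\vspace{1ex}

\noindent{\bf\large \S 6 Two examples.}\vspace{3ex}

Let $n\geq3$ and write $(t,s)=(u_1,u_2)$. Choose distinct positive numbers
$c_2,\ldots,c_n$, none of which equals $\sum c_j^2/\sum c_j$. For a positive
function $\va$ consider
$$
g_\va=dt^2+\va(t,s)^2ds^2+\sum_{j\geq3}e^{2c_jt}du_j^2.
$$
The only rotation coefficients that can be nonzero are the $h_{1j}$, and
(\ref{D}) holds. Moreover, $h_{12}=\va_t$ and $R_{12}=-\va_{tt}$.

For $\va_0=e^{c_2t}$ the metric is complete on $\R^n$ and has negative
sectional curvature. Its Ricci eigenvalues $-\sum c_j^2$ and
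$-c_i\sum c_j$, $2\leq i\leq n$, are simple. Hence the given coordinates are
principal for any isometric immersion of it with flat normal bundle. The
same holds near the origin whenever $\va$ has the same $2$-jet there as
$\va_0$.

\begin{proposition}\po\label{examples}
\begin{itemize}
\item[$(i)$] The manifold $(\R^n,g_{\va_0})$ admits no isometric immersion
into $\ell^2$ with flat normal bundle.
\item[$(ii)$] There is a smooth $\va$ such that no neighborhood of the origin
with the metric $g_\va$ admits an isometric immersion with flat normal
bundle into a finite dimensional Euclidean space.
\end{itemize}
\end{proposition}

\proof In case $(i)$, equations (\ref{C}) and (\ref{G}) would give
$$
\d_t|V_2|^2=2h_{12}R_{12}=-2c_2^3e^{2c_2t},
$$
which is impossible for all $t\geq0$.

For $(ii)$ we count jets, as in \cite{gr}. Let $\va$ have the $2$-jet of
$\va_0$ at the origin, and suppose that there is such an immersion of
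codimension $p$. Since $h_{21}=0$, on the $(t,s)$-plane we have $V_1=A(t)$
and
$$
\d_tV_2=\va_t\,A,\;\;\;\;\;\va_{tt}=-\<A,V_2\>.
$$
Thus the $k$-jet of $\va$ at the origin is a polynomial function of the
$k$-jets of $A(t)$, $V_2(0,s)$, $\va(0,s)$ and $\va_t(0,s)$. These depend
on $(2p+2)(k+1)$ numbers, whereas the space of all $k$-jets has dimension
$(k+1)(k+2)/2$. So any given finite jet can be extended to a $k$-jet, with
$k$ large, that is outside the image of this polynomial map. Start from the
$2$-jet of $\va_0$ and do this successively for $p=1,2,\ldots$ By Borel's
theorem, the resulting formal series is the Taylor series of a smooth
function $\va$, which has the required property.\qed

\begin{thebibliography}{99}

\bibitem{am} Yu. A. Aminov,
{\it Isometric immersions, with flat normal connection, of domains of
$n$-dimensional Lobachevsky space into Euclidean spaces. A model of a gauge
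field.} Mat. Sb. {\bf 137} (1988), 275--299.

\bibitem{br} O. I. Bogoyavlenskij and A. P. Reynolds,
{\it Criteria for existence of a Hamiltonian structure.}
Regul. Chaotic Dyn. {\bf 15} (2010), 431--439.

\bibitem{dft} M. Dajczer, L. A. Florit and R. Tojeiro,
{\it The vectorial Ribaucour transformation for submanifolds and
applications.} arXiv:math/0508217.

\bibitem{dov} M. Dajczer, C.-R. Onti and Th. Vlachos,
{\it Isometric immersions with flat normal bundle between space forms.}
arXiv:2008.03929.

\bibitem{da} G. Darboux, Le\c cons sur les syst\`emes orthogonaux et les
coordonn\'ees curvilignes, Gauthier-Villars, Paris, 1910.

\bibitem{fe1} E. V. Ferapontov,
{\it Differential geometry of nonlocal Hamiltonian operators of
hydrodynamic type.} Funct. Anal. Appl. {\bf 25} (1991), 195--204.

\bibitem{fe2} E. V. Ferapontov,
{\it Nonlocal Hamiltonian operators of hydrodynamic type: differential
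geometry and applications.} Amer. Math. Soc. Transl. (2) {\bf 170} (1995),
33--58.

\bibitem{fe3} E. V. Ferapontov,
{\it Surfaces with flat normal bundle: an explicit construction.}
Diff. Geom. Appl. {\bf 14} (2001), 15--37.

\bibitem{glr} J. Gibbons, P. Lorenzoni and A. Raimondo,
{\it Hamiltonian structures of reductions of the Benney system.}
Comm. Math. Phys. {\bf 287} (2009), 291--322.

\bibitem{gr} M. L. Gromov and V. A. Rokhlin,
{\it Embeddings and immersions in Riemannian geometry.}
Russian Math. Surveys {\bf 25} (1970), no. 5, 1--57.

\bibitem{mo} J. D. Moore,
{\it Isometric immersions of space forms in space forms.}
Pacific J. Math. {\bf 40} (1972), 157--166.

\bibitem{ts} S. P. Tsarev,
{\it The geometry of Hamiltonian systems of hydrodynamic type. The
generalized hodograph method.} Math. USSR Izv. {\bf 37} (1991), 397--419.

\bibitem{za} V. E. Zakharov,
{\it Application of the inverse scattering transform to classical problems
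of differential geometry and general relativity.}
Contemp. Math. {\bf 301} (2002), 15--34.

\end{thebibliography}
\end{document}
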